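\documentclass{amsart}

\usepackage{amssymb}
\usepackage{amsthm}

\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Ho}{\mathcal{H}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\khat}{\hat{k}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\Div}{div}

\newtheorem{Theorem}{Theorem}
\newtheorem{Proposition}[Theorem]{Proposition}

\begin{document}

\title[Resolvent estimates for viscoelastic boundary damping]{A short proof of
the resolvent estimates for the wave equation with viscoelastic boundary damping}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short proofs of Stahn's two main theorems on the wave equation with a
boundary condition of memory type. The first compares the resolvent of the
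generator with the resolvent of the stationary problem. We derive it from a
symmetry of the generator, without interpolation. The second bounds the
stationary resolvent in terms of the acoustic impedance $\khat$. We obtain it by
testing the equation with the spectral clusters of its solution and adding the
results. The argument needs less from $\khat$ than the original one; for
instance, it admits the kernel $e^{-t}$.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $\Omega\subset\R^d$ be a bounded Lipschitz domain. Sound in a room $\Omega$
with viscoelastic walls can be described by the problem \cite{PP}
\begin{equation}\label{eq:wave}
 \begin{cases}
  U_{tt}-\Delta U=0 & \text{in } \R\times\Omega,\\
  \partial_nU+k*U_t=0 & \text{on } \R\times\partial\Omega,
 \end{cases}
\end{equation}
where $*$ is convolution in time. Throughout, the kernel $k\neq0$ vanishes for
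negative times and is integrable and completely monotonic on $(0,\infty)$. In
other words $k(t)=\int e^{-\tau t}\,d\nu(\tau)$ for a positive measure
$\nu\neq0$ on $(0,\infty)$ with $\int\tau^{-1}d\nu<\infty$. The acoustic
impedance is the Laplace transform $\khat(z)=\int(z+\tau)^{-1}d\nu$. For real
$s\neq0$ it satisfies
\begin{equation}\label{eq:signs}
 \Re\khat(is)=\int\frac{\tau\,d\nu}{\tau^2+s^2}>0,\qquad
 \Re\bigl(is\khat(is)\bigr)=\int\frac{s^2\,d\nu}{\tau^2+s^2}>0 .
\end{equation}

Desch, Fa\v{s}angov\'a, Milota and Propst \cite{DFMP} rewrote \eqref{eq:wave}
as an equation $\dot\bx+\A\bx=0$ for $\bx=(p,v,\psi)$. Here $p=U_t$ is the
pressure, $v=-\nabla U$ is the velocity, and $\psi$ records the past of $p$ on
the wall. The state space is
\[
 \Ho=L^2(\Omega)\times\nabla H^1(\Omega)\times L^2_\nu,
 \qquad L^2_\nu=L^2\bigl((0,\infty),\nu;L^2(\partial\Omega)\bigr),
\]
and the energy is $E(\bx)=\norm{\bx}_\Ho^2$. How fast the energy of classical
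solutions decays depends on the growth of $(is+\A)^{-1}$ as $s$ tends to
infinity and to zero.

The two main results of Stahn \cite[Theorems 4 and 9]{Stahn} concern this
growth. Our aim is to prove both of them by elementary means. They are contained
in Theorems \ref{thm:comparison} and \ref{thm:upper} below.

The first result reduces the study of $(is+\A)^{-1}$ to that of the stationary
resolvent $R(is)$. In \cite{Stahn} it is proved by interpolation in two scales
of Besov spaces, together with a borderline trace theorem. We observe instead
that $\A$ becomes symmetric when the signs of $v$ and $\psi$ are reversed. This
gives one inequality, with absolute constants, which serves at high and at low
frequencies.

The second result is the bound $\norm{R(is)}\le C/(s\Re\khat(is))$, for domains
on which the boundary values of Neumann spectral clusters obey an upper and a
lower estimate. The proof in \cite{Stahn} is an inf-sup argument. It uses a test
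function with frequency-dependent signs, two auxiliary lemmas, and two cases
according to which part of the solution dominates. We bound each non-resonant
cluster by the source and by the trace of the \emph{whole} solution, which is
the quantity that the damping controls. The triangle inequality then suffices,
and the factor $\abs{\khat}^2/(\Re\khat)^2$ disappears from the hypothesis on
$\khat$.

Several ingredients are not ours. The decomposition into clusters and the
logarithmic sum in Section \ref{sec:upper} come from \cite[Lemma 11]{Stahn}.
Separating the resonant cluster from the rest is the usual way to exploit a
wavepacket condition \cite{RTTT,Miller}. For damping that does not depend on the
frequency, Chill, Paunonen, Seifert, Stahn and Tomilov \cite{CPSST} deduce
resolvent bounds from such a condition. Their squared transfer function bound is
the counterpart of the numerator in \eqref{eq:upper}. Equipartition of energy
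and the symmetry of damped wave operators in an indefinite inner product are
classical, and for viscous damping the two resolvents are compared in \cite{AL}.
A different route, through the absorbing boundary condition \cite{NPS,BSW},
requires other information about $\Omega$. We discuss it in Section
\ref{sec:further}.

Section \ref{sec:semigroup} recalls what we need from \cite{DFMP}. The two
theorems are proved in Sections \ref{sec:comparison} and \ref{sec:upper}, which
rely on no result of \cite{Stahn}. Section \ref{sec:examples} gives decay rates
for some kernels.

\section{The semigroup setting}\label{sec:semigroup}

We write $(\cdot,\cdot)$ and $\norm{\cdot}$ for the inner product and norm of
$L^2(\Omega)$, and add the subscript $\partial$ for those of
$L^2(\partial\Omega)$. The inner product of $\Ho$ is $\ip{\cdot}{\cdot}$, and
$\Gamma:H^1(\Omega)\to L^2(\partial\Omega)$ is the trace operator. Positive
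constants $c,C$ may change from line to line. They never depend on $s$ or on the
functions being estimated.

The wave operator is
\[
 \A(p,v,\psi)=(\Div v,\ \nabla p,\ \tau\psi-\Gamma p).
\]
Its domain consists of those $(p,v,\psi)\in\Ho$ for which the right-hand side
lies in $\Ho$ and the boundary condition $v\cdot n=\int\psi\,d\nu$ holds in the
weak sense:
\begin{equation}\label{eq:bc}
 (\Div v,u)+(v,\nabla u)=\int(\psi,\Gamma u)_\partial\,d\nu
 \qquad(u\in H^1(\Omega)).
\end{equation}
The integral converges. Indeed $(1+\tau)\psi-\Gamma p\in L^2_\nu$, and
$(1+\tau)^{-1}$ is both integrable and square integrable for $\nu$, so that
$\psi$ is $\nu$-integrable.

For real $s\neq0$ and $f\in L^2(\Omega)$, the stationary problem asks for
$p\in H^1(\Omega)$ with
\begin{equation}\label{eq:stat}
 (\nabla p,\nabla u)-s^2(p,u)+is\khat(is)(\Gamma p,\Gamma u)_\partial=(f,u)
 \qquad(u\in H^1(\Omega)).
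\end{equation}
As in \cite{Stahn}, the starting point is the following qualitative result.

\begin{Theorem}[\cite{DFMP}]\label{thm:DFMP}
 The operator $-\A$ generates a contraction semigroup on $\Ho$. For every real
 $s\neq0$ the operator $is+\A$ has a bounded inverse, and \eqref{eq:stat} has a
 unique solution $p=R(is)f$.
\end{Theorem}

We always regard $R(is)$ as an operator on $L^2(\Omega)$. Choose $u=p$ in
\eqref{eq:stat} and take real and imaginary parts. By \eqref{eq:signs},
\begin{align}
 \norm{\nabla p}^2&\le s^2\norm{p}^2+\norm{f}\norm{p},\label{eq:re}\\
 \abs{s}\,\Re\khat(is)\,\norm{\Gamma p}_\partial^2&\le\norm{f}\norm{p}.
 \label{eq:im}
\end{align}

\section{A comparison of $(is+\A)^{-1}$ with $R(is)$}\label{sec:comparison}

Items (i)--(iii) of the next theorem make up \cite[Theorem 4]{Stahn}.

\begin{Theorem}\label{thm:comparison}
 For all real $s\neq0$,
 \begin{equation}\label{eq:comparison}
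  \abs{s}\norm{R(is)}\le\norm{(is+\A)^{-1}}
  \le2\abs{s}\norm{R(is)}+\frac{3}{\abs{s}} .
 \end{equation}
 Moreover:
 \begin{itemize}
  \item[(i)] Let $M:(0,\infty)\to[1,\infty)$. As $\abs{s}\to\infty$, we have
  $\norm{(is+\A)^{-1}}=O(M(\abs{s}))$ if and only if
  $\norm{R(is)}=O(\abs{s}^{-1}M(\abs{s}))$.
  \item[(ii)] As $s\to0$, we have $\norm{(is+\A)^{-1}}=O(\abs{s}^{-1})$.
  \item[(iii)] $\A$ is invertible if and only if $\nu((0,\varepsilon))=0$ for
  some $\varepsilon>0$.
 \end{itemize}
\end{Theorem}

\subsection{Singularity at $\infty$}
We prove \eqref{eq:comparison}, of which (i) is an immediate consequence. Put
\[
 T_s=(is+\A)^{-1},\qquad P(p,v,\psi)=(p,0,0),\qquad S(p,v,\psi)=(p,-v,-\psi).
\]
If $(p,v,\psi)=T_s(q,0,0)$, then $v=-\nabla p/(is)$, $\psi=\Gamma p/(is+\tau)$
and $\Div v=q-isp$. Inserting this in \eqref{eq:bc} gives \eqref{eq:stat} with
$f=isq$. Hence
\[
 \norm{PT_sP}=\abs{s}\norm{R(is)},
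\]
and the first inequality in \eqref{eq:comparison} follows.

For $\bx,\bx'\in D(\A)$ the boundary condition \eqref{eq:bc} gives
\[
 \ip{S\A\bx}{\bx'}=-(v,\nabla p')-(\nabla p,v')
 +\int\bigl[(\psi,\Gamma p')_\partial+(\Gamma p,\psi')_\partial
 -\tau(\psi,\psi')_\partial\bigr]\,d\nu .
\]
This form is Hermitian, so $S\A$ is symmetric. We use the symmetry twice.

First, let $\bx=T_s\by$. Since $\ip{S\A\bx}{\bx}$ is real,
\[
 \Im\ip{S\by}{\bx}=s\ip{S\bx}{\bx}
 =s\bigl(2\norm{P\bx}_\Ho^2-\norm{\bx}_\Ho^2\bigr).
\]
Thus $\norm{\bx}_\Ho^2\le2\norm{P\bx}_\Ho^2
+\abs{s}^{-1}\norm{\by}_\Ho\norm{\bx}_\Ho$, and therefore
\begin{equation}\label{eq:equi}
 \norm{T_s\by}_\Ho\le\sqrt2\,\norm{PT_s\by}_\Ho+\abs{s}^{-1}\norm{\by}_\Ho .
\end{equation}

Second, the symmetry gives $\ip{S(is+\A)\bx}{\bx'}=\ip{S\bx}{(-is+\A)\bx'}$,
that is, $(ST_s)^*=ST_{-s}$. As $PS=P$ and $S$ is unitary, taking adjoints shows
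that $\norm{PT_s}=\norm{T_{-s}P}$ and $\norm{PT_sP}=\norm{PT_{-s}P}$.

Now apply \eqref{eq:equi} at $s$ and then at $-s$:
\[
 \norm{T_s}\le\sqrt2\,\norm{T_{-s}P}+\frac1{\abs{s}}
 \le2\norm{PT_sP}+\frac{1+\sqrt2}{\abs{s}} .
\]
This proves \eqref{eq:comparison}.\qed

\subsection{Singularity at $0$}
Let $0<\abs{s}\le1$ and $p=R(is)f$. By \eqref{eq:signs} we have
$\Re\khat(is)\ge\Re\khat(i)>0$. The Poincar\'e--Friedrichs inequality, followed
by \eqref{eq:re} and \eqref{eq:im}, gives
\[
 \norm{p}^2\le C\bigl(\norm{\nabla p}^2+\norm{\Gamma p}_\partial^2\bigr)
 \le Cs^2\norm{p}^2+C\abs{s}^{-1}\norm{f}\norm{p}.
\]
Hence $\abs{s}\norm{R(is)}\le C$ for small $\abs{s}$, and (ii) follows from
\eqref{eq:comparison}.\qed

\subsection{Spectrum at $0$}
Suppose that $\nu((0,\varepsilon))>0$ for every $\varepsilon>0$. Then every
interval $(0,\varepsilon)$ contains two disjoint sets of finite positive
measure. It therefore carries a step function $\chi$, non-zero in $L^2(\nu)$,
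with $\int\chi\,d\nu=0$. Regard $\chi$ as constant along $\partial\Omega$. The
state $\bx=(0,0,\chi)$ lies in $D(\A)$, and
$\norm{\A\bx}_\Ho\le\varepsilon\norm{\bx}_\Ho$. So $\A$ has no bounded inverse.

For the converse we solve $\A(p,v,\psi)=(q,w,\varphi)$ directly, as is done in
\cite{Stahn}. The equation $\nabla p=w$ determines $p$ up to an additive
constant $b\in\C$, and then $\psi=(\varphi+\Gamma p)/\tau$. If $\nu$ vanishes
near $0$, then $\tau^{-1}$ is bounded and integrable for $\nu$. Hence $\psi$ is
$\nu$-integrable and lies in $L^2_\nu$. The remaining conditions, $\Div v=q$ and
\eqref{eq:bc}, form the Neumann problem
\[
 (v,\nabla u)=\int(\psi,\Gamma u)_\partial\,d\nu-(q,u)\qquad(u\in H^1(\Omega)).
\]
It has a solution $v\in\nabla H^1(\Omega)$, necessarily unique, exactly when the
right-hand side vanishes for $u=1$. That value is an affine function of $b$ with
slope $\khat(0)\abs{\partial\Omega}\neq0$, so it vanishes for exactly one $b$.
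Thus the closed operator $\A$ is bijective, and (iii) is proved.\qed

\section{An upper estimate for $R(is)$ as $s\to\infty$}\label{sec:upper}

Let $(u_j)$ be an orthonormal basis of $L^2(\Omega)$ consisting of Neumann
eigenfunctions, with frequencies $\lambda_j\ge0$. Thus
$(\nabla u,\nabla u_j)=\lambda_j^2(u,u_j)$ for $u\in H^1(\Omega)$, and the
expansion of such a function $u$ converges in $H^1(\Omega)$. A \emph{spectral
cluster of width} $\delta$ is a linear combination $u$ of eigenfunctions whose
frequencies lie in an interval of length $\delta$. For $u\ne0$ its mean
frequency $\lambda(u)=\norm{\nabla u}/\norm{u}$ lies in the same interval.

The assumption on the domain is that of \cite{Stahn}: there are $\delta>0$ and
$\alpha\in[0,1)$ such that every cluster $u\neq 0$ of width $\delta$ satisfies
\begin{equation}\label{eq:cluster}
 c\norm{u}^2\le\norm{\Gamma u}_\partial^2\le C(1+\lambda(u))^\alpha\norm{u}^2 .
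\end{equation}
We have replaced $\lambda(u)$ by $1+\lambda(u)$, which only weakens the
assumption and accommodates constant $u$. For $s\ge1$ let
$L(s)=s^\alpha(1+\log s)$.

\begin{Theorem}\label{thm:upper}
 Assume \eqref{eq:cluster}. There is a constant $C$, independent of $k$, such
 that
 \begin{equation}\label{eq:upper}
  \norm{R(is)}\le C\,\frac{\bigl(1+L(s)\abs{\khat(is)}\bigr)^2}{s\,\Re\khat(is)}
  \qquad(s\ge1).
 \end{equation}
 In particular, if
 \begin{equation}\label{eq:ours}
  \abs{\khat(is)}=O(1/L(s))\qquad(s\to\infty),
 \end{equation}
 then there is a constant $C'$ such that
 \[
  \norm{R(is)}\le\frac{C'}{s\,\Re\khat(is)}\quad\text{and}\quad
  \norm{(\pm is+\A)^{-1}}\le\frac{C'}{\Re\khat(is)}\qquad(s\ge1).
 \]
\end{Theorem}

Theorem 9 of \cite{Stahn} is the bound $\norm{R(is)}\le C'/(s\Re\khat(is))$
under \eqref{eq:cluster} and the hypothesis
\begin{equation}\label{eq:his}
 \frac{\abs{\khat(is)}^3}{(\Re\khat(is))^2}=o(1/L(s))\qquad(s\to\infty).
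\end{equation}
Since $\Re\khat\le\abs{\khat}$, this hypothesis implies \eqref{eq:ours}.

\begin{proof}
Fix $s\ge1$ and write $\kappa=\khat(is)$, $L=L(s)$ and $p=R(is)f$. Decompose $p$
into clusters of width $\delta$:
\[
 p=\sum_{m\in\Z}p_m,\qquad p_m=\sum_{\lambda_j\in I_m}(p,u_j)u_j,\qquad
 I_m=s+\delta\bigl[m-\tfrac12,m+\tfrac12\bigr).
\]
The series converges in $H^1(\Omega)$, so $\Gamma p=\sum_m\Gamma p_m$. Put
\[
 N_m=\norm{p_m}+\norm{\Gamma p_m}_\partial,\qquad
 D=\norm{f}+s\abs{\kappa}\norm{\Gamma p}_\partial .
\]

\emph{Step 1: the clusters with $m\neq0$.} For $\lambda_j\in I_m$ we have
$\abs{\lambda_j-s}\ge\delta\abs{m}/2$ and
$\lambda_j+s\ge\max\{s,\abs{\lambda_j-s}\}\ge c(s+\abs{m})$. Moreover
$\lambda_j^2-s^2$ has the sign of $m$. Choosing $u=p_m$ in \eqref{eq:stat}
therefore gives
\[
 c\abs{m}(s+\abs{m})\norm{p_m}^2
 \le\Bigl|\sum_{\lambda_j\in I_m}(\lambda_j^2-s^2)\abs{(p,u_j)}^2\Bigr|
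 \le DN_m .
\]
By the upper estimate in \eqref{eq:cluster},
$N_m^2\le C(s+\abs{m})^\alpha\norm{p_m}^2$. Hence
$N_m\le CD(s+\abs{m})^{\alpha-1}/\abs{m}$. As $\alpha<1$, summation yields
\begin{equation}\label{eq:sum}
 \sum_{m\neq0}N_m
 \le CD\Bigl(s^{\alpha-1}\sum_{1\le m\le s}\frac1m+\sum_{m>s}m^{\alpha-2}\Bigr)
 \le\frac{CLD}{s}.
\end{equation}

\emph{Step 2: the cluster $p_0$.} By the lower estimate in \eqref{eq:cluster},
\[
 c\norm{p_0}\le\norm{\Gamma p_0}_\partial
 \le\norm{\Gamma p}_\partial+\sum_{m\neq0}N_m .
\]
Since $\norm{p}\le\norm{p_0}+\sum_{m\neq0}N_m$, it follows from \eqref{eq:sum}
that
\begin{equation}\label{eq:apriori}
 \norm{p}\le CK\norm{\Gamma p}_\partial+\frac{CL}{s}\norm{f},
 \qquad\text{where } K=1+L\abs{\kappa}.
\end{equation}

\emph{Step 3: the damping.} Let $\gamma=s\Re\kappa$, so that $L/s\le K/\gamma$.
Insert \eqref{eq:im} in \eqref{eq:apriori} and use Young's inequality:
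\[
 \norm{p}\le CK\Bigl(\frac{\norm{f}\norm{p}}{\gamma}\Bigr)^{1/2}
 +\frac{CK}{\gamma}\norm{f}
 \le\frac12\norm{p}+\frac{CK^2}{\gamma}\norm{f}.
\]
This is \eqref{eq:upper}.

Under \eqref{eq:ours} the continuous function $L(s)\abs{\khat(is)}$ is bounded
on $[1,\infty)$, which gives the stated bound on $R(is)$. The bound on
$(\pm is+\A)^{-1}$ follows from \eqref{eq:comparison}, because
$\norm{R(-is)}=\norm{R(is)}$ and $\Re\khat(is)\le\khat(0)$.
\end{proof}

\section{Examples}\label{sec:examples}

Condition \eqref{eq:cluster} holds with $\alpha=2/3$ on smooth domains
\cite{BHT} and with $\alpha=1/2$ on a square \cite[Section 5]{Stahn}. To obtain
decay rates we use the theorem of Borichev and Tomilov \cite{BT}. For our
semigroup it says the following. If $\A$ has no spectrum on $i\R$ and
$\norm{(is+\A)^{-1}}=O(\abs{s}^r)$ as $\abs{s}\to\infty$, where $r>0$, then
\begin{equation}\label{eq:decay}
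 E(e^{-t\A}\bx)\le Ct^{-2/r}\bigl(E(\bx)+E(\A\bx)\bigr)
 \qquad(t\ge1,\ \bx\in D(\A)).
\end{equation}

\begin{Proposition}\label{prop:examples}
 Assume \eqref{eq:cluster} and let $k(t)=t^{\beta-1}e^{-t}$ with
 $\alpha<\beta\le1$. Then \eqref{eq:decay} holds with $r=\beta$ if $\beta<1$,
 and with $r=2$ if $\beta=1$.
\end{Proposition}

\begin{proof}
 The measure $\nu$ is carried by $[1,\infty)$. So $\A$ has no spectrum on $i\R$,
 by Theorems \ref{thm:DFMP} and \ref{thm:comparison}(iii). The impedance
 $\khat(is)$ is a positive multiple of $(1+is)^{-\beta}$. Hence \eqref{eq:ours}
 holds, and $\Re\khat(is)\ge cs^{-r}$ for $s\ge1$. Now apply Theorem
 \ref{thm:upper}.
\end{proof}

These kernels with $\beta<1$ are treated in \cite{Stahn}. For $\beta=1$ the
left-hand side of \eqref{eq:his} equals $(1+s^2)^{1/2}$, so \eqref{eq:his} fails
for every $\alpha$. Thus \eqref{eq:ours} is strictly weaker than \eqref{eq:his}.

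\section{Further research}\label{sec:further}

Stahn asks whether the hypothesis on $\khat$ can be dropped altogether
\cite[Question 2]{Stahn}. For smooth domains in dimension two or three a
positive answer can be read off from a much deeper result, which played no role
above. By Baskin, Spence and Wunsch \cite[Theorem 1.8]{BSW}, on such a domain
every solution $p\in H^1(\Omega)$ of
\[
 -\Delta p-s^2p=f,\qquad\partial_np+is\Gamma p=g
\]
satisfies $s\norm{p}\le C(\norm{f}+\norm{g}_\partial)$ for $s\ge1$. For
$p=R(is)f$ we have $g=is(1-\khat(is))\Gamma p$ and
$\abs{\khat(is)}\le\khat(0)$. This gives \eqref{eq:apriori} with $K$ and $L$
replaced by $1$, and Step 3 then yields $\norm{R(is)}\le C/(s\Re\khat(is))$ for
every $k$. This comparison with the absorbing boundary condition is the
principle behind the abstract results of Nicaise, Paunonen and Seifert
\cite{NPS}, and we claim no novelty for it.

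That route does not replace Section \ref{sec:upper}. The estimate of \cite{BSW}
rests on microlocal analysis at a smooth boundary, and we know no way to derive
it from \eqref{eq:cluster}. The following therefore remains open to us.

\medskip
\textbf{Question.} Let $\Omega$ be a Lipschitz domain satisfying
\eqref{eq:cluster}. Does $\norm{R(is)}\le C/(s\Re\khat(is))$ hold for $s\ge1$
also when \eqref{eq:ours} fails?

\begin{thebibliography}{99}

\bibitem{AL}
N.~Anantharaman and M.~L\'eautaud,
\emph{Sharp polynomial decay rates for the damped wave equation on the torus},
Anal. PDE \textbf{7} (2014), 159--214.

\bibitem{BHT}
A.~H. Barnett, A.~Hassell and M.~Tacy,
\emph{Comparable upper and lower bounds for boundary values of Neumann
eigenfunctions and tight inclusion of eigenvalues},
Duke Math. J. \textbf{167} (2018), 3059--3114.

\bibitem{BSW}
D.~Baskin, E.~A. Spence and J.~Wunsch,
\emph{Sharp high-frequency estimates for the Helmholtz equation and applications
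to boundary integral equations},
SIAM J. Math. Anal. \textbf{48} (2016), 229--267.

\bibitem{BT}
A.~Borichev and Yu.~Tomilov,
\emph{Optimal polynomial decay of functions and operator semigroups},
Math. Ann. \textbf{347} (2010), 455--478.

\bibitem{CPSST}
R.~Chill, L.~Paunonen, D.~Seifert, R.~Stahn and Yu.~Tomilov,
\emph{Non-uniform stability of damped contraction semigroups},
Anal. PDE \textbf{16} (2023), 1089--1132.

\bibitem{DFMP}
W.~Desch, E.~Fa\v{s}angov\'a, J.~Milota and G.~Propst,
\emph{Stabilization through viscoelastic boundary damping: a semigroup
approach}, Semigroup Forum \textbf{80} (2010), 405--415.

\bibitem{Miller}
L.~Miller,
\emph{Resolvent conditions for the control of unitary groups and their
approximations}, J. Spectr. Theory \textbf{2} (2012), 1--55.

\bibitem{NPS}
S.~Nicaise, L.~Paunonen and D.~Seifert,
\emph{Stability of abstract coupled systems}, arXiv:2403.15253.

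\bibitem{PP}
G.~Propst and J.~Pr\"uss,
\emph{On wave equations with boundary dissipation of memory type},
J. Integral Equations Appl. \textbf{8} (1996), 99--123.

\bibitem{RTTT}
K.~Ramdani, T.~Takahashi, G.~Tenenbaum and M.~Tucsnak,
\emph{A spectral approach for the exact observability of infinite-dimensional
systems with skew-adjoint generator},
J. Funct. Anal. \textbf{226} (2005), 193--229.

\bibitem{Stahn}
R.~Stahn,
\emph{On the decay rate for the wave equation with viscoelastic boundary
damping}, J. Differential Equations \textbf{265} (2018), 2793--2824;
arXiv:1701.01013. Our numbering refers to the preprint.

\end{thebibliography}

\end{document}
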